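\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\thick}{\mathsf{thick}\,}
\newcommand{\gr}{\mathsf{gr}\,}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\SSS}{\mathbb{S}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ugr}{\Uu^{\mathrm{gr}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
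\numberwithin{equation}{section}

\title[Slices and the recognition theorem]{Slices and the recognition theorem for derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the recognition theorem of Amiot and Oppermann, by which the derived category of a $\tau_2$-finite algebra of global dimension at most $2$ is determined by its canonical cluster-tilting subcategory. We show that a slice of a locally finite cluster-tilting subcategory is always tilting, and that the slice conditions can be read off from the cluster-tilting subcategory. The argument applies equally to graded algebras, where it leads to graded derived equivalences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By work of Rickard and Keller \cite{Ri,Ke94}, an algebraic triangulated category can be recovered from the endomorphism algebra of a tilting object. Since the appearance of cluster categories \cite{BMRRT} one has looked for results of the same kind in cluster-tilting theory. Keller and Reiten found one for the cluster category of an acyclic quiver \cite{KR08}.

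Amiot and Oppermann \cite{AO} found one for derived categories. Let $\Lambda$ be a $\tau_2$-finite algebra of global dimension~$\leq 2$, let $\Se$ be the Serre functor of $\Dd^b(\Lambda)$, and put $\SSS=\Se[-2]$. Then
\[ \Uu_\Lambda=\add\{\SSS^p\Lambda\mid p\in\ZZ\} \]
is a cluster-tilting subcategory of $\Dd^b(\Lambda)$. Their main result, on which their derived equivalences between cluster equivalent algebras rest, is the following.

\begin{thm}[{Recognition theorem \cite[Theorems 1.1 and 3.5]{AO} -- Theorem~\ref{recognition}}]\label{intro1}
Suppose that $\Vv$ is a cluster-tilting subcategory of an algebraic triangulated category $\Tt$ having a Serre functor. For every equivalence $f\colon\Uu_\Lambda\to\Vv$ commuting with $\SSS$ there is a triangle equivalence $F\colon\Dd^b(\Lambda)\to\Tt$ with $FU\simeq fU$ for all $U\in\Uu_\Lambda$.
\end{thm}

Our purpose is to simplify its proof. One has to show that $f\Lambda$ is a tilting object. The original proof, the only earlier one we know, does this by modelling all of $\Tt$ inside $\Vv$. It parametrizes the objects of $\Tt$ by radical morphisms of $\Vv$, builds from projective and injective presentations an invertible operation on these morphisms, and shows that this operation corresponds to the shift. Then $\Hom(\Lambda,X[n])$ is compared with its counterpart in $\Tt$ for all $X$ and all $n$.

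We need no such model. The only extension groups we compare are those of degree $-1$ between objects of the cluster-tilting subcategory. They suffice to see that $f\Lambda$ is a \emph{slice} (Definition~\ref{defslice}). The rest of the argument takes place in $\Tt$ alone, and consists of one splitting lemma applied three times. It gives a statement which involves neither an algebra nor an enhancement.

\begin{thm}[Theorem~\ref{slicetilting}]\label{intro2}
In a triangulated category with a Serre functor, every slice of a locally finite cluster-tilting subcategory is a tilting subcategory.
\end{thm}

Our proof of Theorem~\ref{intro1} quotes two theorems, both also used in \cite{AO}: that $\Uu_\Lambda$ is cluster-tilting, and the tilting theorem. It uses no result of \cite{AO}.

Several ingredients come from earlier work. Slices of $\Uu_\Lambda$ were defined in \cite[Section~5.2]{AO} (compare \cite{IO}). It is shown there that they are tilting, by joining them to $\Lambda$ through $2$-APR tilts; this requires a tilting object to start from, which is just what is missing in $\Tt$. The resolution in Lemma~\ref{ext} is the one by which Keller and Reiten proved the Gorenstein property \cite{KR07} (see also \cite{KZ}). A related graded $\Ext$-vanishing condition is used in \cite{AO2} to recognize higher preprojective algebras. The last step in the proof of Theorem~\ref{intro2} is a familiar one in silting theory (compare \cite{AI}). For the opposite passage, from tilting or silting objects to cluster-tilting subcategories, see \cite{Am08,Iy,HI}.

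\medskip

Section~\ref{background} collects the background. Theorems~\ref{intro1} and~\ref{intro2} are proved in Section~\ref{main}. Section~\ref{graded}, which is not needed for them, treats graded algebras and derives the graded derived equivalence of \cite[Theorem~1.3]{AO}.

\subsection*{Notation}
We work over an algebraically closed field $k$, with duality $D$. Algebras are finite dimensional, and categories and functors are $k$-linear. As in \cite{AO}, the triangulated categories considered are $\Hom$-finite and Krull-Schmidt. Subcategories are full. We write $\Tt(X,Y)$ for $\Hom_\Tt(X,Y)$, and $\Xx*\Yy$ for the class of objects $E$ admitting a triangle $X\to E\to Y\to X[1]$ with $X\in\Xx$ and $Y\in\Yy$. The operation $*$ is associative.

\section{Background}\label{background}

In this section $\Tt$ is a triangulated category with a Serre functor $\Se$. Thus $\Se$ is a triangle autoequivalence with $D\Tt(X,Y)\simeq\Tt(Y,\Se X)$ naturally. For $\SSS=\Se[-2]$ this reads
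\begin{equation}\label{serre}
D\Tt(X,Y[1])\simeq\Tt(Y,\SSS X[1]).
\end{equation}

\subsection{Cluster-tilting subcategories}
A subcategory $\Vv\subset\Tt$ is \emph{cluster-tilting} if it is functorially finite and
\[ X\in\Vv\iff\Tt(\Vv,X[1])=0\iff\Tt(X,\Vv[1])=0. \]
Then $\SSS\Vv=\Vv$ by \eqref{serre}. If a minimal right $\Vv$-approximation of an object $X$ is completed to a triangle
\begin{equation}\label{approx}
V_1\longrightarrow V_0\longrightarrow X\longrightarrow V_1[1],
\end{equation}
then $\Tt(\Vv,V_1[1])=0$, and so $V_1\in\Vv$.

We call $\Vv$ \emph{locally finite} if each of its objects receives non-zero maps from only finitely many indecomposables of $\Vv$, up to isomorphism. By \eqref{approx} the same then holds for each object of $\Tt$. Hence minimal right $\Xx$-approximations exist for every subcategory $\Xx=\add\Xx$ of $\Vv$. Minimality will be used in the following form.

\begin{lem}\label{minimal}
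Let $Z\to C\to X\to Z[1]$ be a triangle with $C\to X$ right minimal. If $W$ is a summand of $Z$ and $\Tt(X,W[1])=0$, then $W=0$.
\end{lem}

\begin{proof}
The projection $Z\to W$ factors through the radical map $Z\to C$. So the identity of $W$ is radical.
\end{proof}

An algebra $\Lambda$ of global dimension~$\leq2$ is \emph{$\tau_2$-finite} if $\tau_2=H^0\SSS$ is nilpotent, or equivalently \cite{Am09} if the graded algebra
\[ \widetilde\Lambda=\bigoplus_{p\in\ZZ}\Hom_{\Dd^b(\Lambda)}(\Lambda,\SSS^{-p}\Lambda) \]
is finite dimensional. In this case $\Uu_\Lambda$ is locally finite.

\begin{thm}[{\cite[Theorem~1.22]{Iy}, \cite[Proposition~5.4.2]{Am08}}]\label{canonical}
If $\Lambda$ is $\tau_2$-finite of global dimension~$\leq 2$, then $\Uu_\Lambda$ is cluster-tilting in $\Dd^b(\Lambda)$.
\end{thm}

\subsection{Tilting subcategories}
A subcategory $\Pp=\add\Pp$ is \emph{tilting} if $\Tt(\Pp,\Pp[n])=0$ for $n\neq0$ and $\thick\Pp=\Tt$. The category $\Tt$ is \emph{algebraic} if it is the stable category of a Frobenius category.

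\begin{thm}[{\cite[3.2]{KV}, see also \cite[4.3]{Ke94}}]\label{keller}
If $\Tt$ is algebraic and $\Pp\subset\Tt$ is tilting, then there is a triangle equivalence $\Kk^b(\Pp)\to\Tt$ whose restriction to $\Pp$ is isomorphic to the inclusion.
\end{thm}

\section{Slices determine the derived category}\label{main}

Throughout this section $\Vv$ is a cluster-tilting subcategory of a triangulated category $\Tt$ with a Serre functor.

\subsection{Slices are tilting}

\begin{dfn}\label{defslice}
A subcategory $\Pp=\add\Pp$ is a \emph{slice} of $\Vv$ if $\Vv=\add\{\SSS^p\Pp\mid p\in\ZZ\}$ and
\begin{itemize}
\item[(S1)] $\Tt(\Pp,\SSS^p\Pp)=0$ for $p>0$;
\item[(S2)] $\Tt(\Pp[1],\SSS^p\Pp)=0$ for $p\geq0$.
\end{itemize}
\end{dfn}

\begin{exa}\label{lambdaslice}
In the situation of Theorem~\ref{canonical}, $\add\Lambda$ is a slice of $\Uu_\Lambda$. Indeed $\SSS=-\otimes^{\mathbf L}_\Lambda D\Lambda[-2]$ preserves the complexes with cohomology in degrees $\geq2$, because the global dimension is at most $2$. Since $\SSS\Lambda=D\Lambda[-2]$ is such a complex, $H^0$ and $H^{-1}$ vanish on $\SSS^p\Lambda$ for $p>0$. Finally $H^{-1}(\Lambda)=0$.
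\end{exa}

\begin{thm}\label{slicetilting}
If $\Vv$ is locally finite, then every slice $\Pp$ of $\Vv$ is a tilting subcategory of $\Tt$.
\end{thm}

The idea is to single out the objects which ought to be the complexes with cohomology in degrees $\leq0$. Put $\Vv_{\geq0}=\add\{\SSS^{-p}\Pp\mid p\geq0\}$, and define $\Vv_{\leq0}$ and $\Vv_{<0}$ in the same way. Conditions (S1) and (S2) become
\begin{equation}\label{slice}
\Tt(\Vv_{\geq0},\Vv_{<0})=0,\qquad \Tt(\Vv_{\geq0}[1],\Vv_{\leq0})=0.
\end{equation}
As $\SSS\Vv_{\leq0}=\Vv_{<0}$, formula \eqref{serre} gives, for all $X\in\Tt$,
\begin{equation}\label{swap}
\Tt(\Vv_{\leq0},X[1])=0\iff\Tt(X,\Vv_{<0}[1])=0.
\end{equation}
Now set
\[ \Yy=\{Y\in\Tt\mid\Tt(Y,\Vv_{<0})=0=\Tt(Y,\Vv_{<0}[1])\}. \]
This subcategory is closed under extensions. It contains $\Vv_{\geq0}$ and $\Vv_{\geq0}[1]$, by \eqref{slice} and $\Tt(\Vv,\Vv[1])=0$. By \eqref{swap} we have
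\begin{equation}\label{orth}
\Tt(\Vv_{\leq0},\Yy[1])=0.
\end{equation}

\begin{lem}\label{split}
If $X$ satisfies the equivalent conditions \eqref{swap} and has no non-zero summand in $\Vv_{<0}$, then $X\in\Yy$. Moreover $\Yy=\Vv_{\geq0}*\Vv_{\geq0}[1]$.
\end{lem}

\begin{proof}
Take the triangle \eqref{approx}. By Lemma~\ref{minimal} the object $V_1$ has no non-zero summand in $\Vv_{<0}$, so $V_1\in\Vv_{\geq0}$. Write $V_0=V\oplus W$ with $V\in\Vv_{\geq0}$ and $W\in\Vv_{<0}$. The component $V_1\to W$ vanishes by \eqref{slice}, so $W$ is a summand of $X$, and $W=0$. Thus $X\in\Vv_{\geq0}*\Vv_{\geq0}[1]\subset\Yy$. The last assertion follows, since every object of $\Yy$ satisfies the hypotheses.
\end{proof}

\begin{lem}\label{three}
We have
\[ \textup{(a)}\ \ \Yy[1]\subset\Yy,\qquad \textup{(b)}\ \ \Se\Yy\subset\Yy,\qquad \textup{(c)}\ \ \Yy\subset\Pp*\Yy[1]. \]
\end{lem}

\begin{proof}
(a) For $Y\in\Yy$ we have $\Tt(Y[1],\Vv_{<0}[1])=0$ by definition, and $\Tt(\Vv_{<0},Y[1])=0$ by \eqref{orth}. So Lemma~\ref{split} applies to $Y[1]$.

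(b) For $V\in\Vv_{\geq0}$, the Serre duals of the equalities \eqref{slice} are $\Tt(\Vv_{<0},\Se V)=0$ and $\Tt(\Vv_{\leq0},\Se V[1])=0$. So Lemma~\ref{split} applies to $\Se V$. Using (a) we get $\Se\Yy=\Se\Vv_{\geq0}*\Se\Vv_{\geq0}[1]\subset\Yy*\Yy[1]\subset\Yy$.

(c) Complete a minimal right $\Vv_{\leq0}$-approximation of $Y\in\Yy$ to a triangle
\[ X\longrightarrow C\longrightarrow Y\longrightarrow X[1]. \]
The approximation property and $\Tt(\Vv,C[1])=0$ give $\Tt(\Vv_{\leq0},X[1])=0$. By Lemma~\ref{minimal}, $X$ has no non-zero summand in $\Vv_{<0}$. So Lemma~\ref{split} gives $X\in\Yy$, and therefore $C\in\Yy$. In particular $C\in\Vv_{\leq0}$ has no non-zero summand in $\Vv_{<0}$, that is, $C\in\Pp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slicetilting}]
Let $n>0$. By (a) and (b), both $\Pp[n]$ and $\Se\Pp[n]$ lie in $\Yy[1]$. Hence \eqref{orth} gives
\[ \Tt(\Pp,\Pp[n])=0\quad\text{and}\quad D\Tt(\Pp[n],\Pp)\simeq\Tt(\Pp,\Se\Pp[n])=0. \]

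For generation, let $P\in\Pp$ and let $Y$ be either $\Se P$ or $\SSS^{-1}P$. Then $Y\in\Yy$. Also $\Tt(Y,\Yy[3])=0$, since by \eqref{orth} and (b)
\[ \Tt(\Se P,\Yy[3])\simeq\Tt(\SSS P,\Yy[1])=0,\qquad \Tt(\SSS^{-1}P,\Yy[3])\simeq\Tt(P,\Se\Yy[1])=0. \]
Applying (c) three times gives a triangle $E\to Y\to Y'[3]\to E[1]$ with $E\in\Pp*\Pp[1]*\Pp[2]$ and $Y'\in\Yy$. Its second map vanishes, so $Y$ is a summand of $E$. Thus $\thick\Pp$ is stable under $\SSS$ and $\SSS^{-1}$. It therefore contains $\Vv$, and equals $\Tt$ by \eqref{approx}.
\end{proof}

\subsection{Recognition theorem}

Condition (S1) only involves the additive category $\Vv$ and the action of $\SSS$ on its objects. The next lemma shows that the same is true of (S2). Here $\Ext_\Vv$ is computed in the category of contravariant functors from $\Vv$ to vector spaces.

\begin{lem}\label{ext}
For $V,V'\in\Vv$ we have
\[ \Tt(V[1],V')\simeq\Ext^1_\Vv\bigl(D\Vv(\SSS^{-1}V,-),\,\Vv(-,V')\bigr). \]
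\end{lem}

\begin{proof}
Rotating \eqref{approx} for $X=V[2]$ gives a triangle $V[1]\to V_1\to V_0\to V[2]$. Since $\Tt(\Vv,\Vv[1])=0$ and $\Tt(-,V[2])\simeq D\Tt(\SSS^{-1}V,-)$, it induces a projective resolution
\[ 0\longrightarrow\Vv(-,V_1)\longrightarrow\Vv(-,V_0)\longrightarrow D\Vv(\SSS^{-1}V,-)\longrightarrow0. \]
So the $\Ext^1$ in question is the cokernel of $\Vv(V_0,V')\to\Vv(V_1,V')$. By the same triangle this cokernel is $\Tt(V[1],V')$, as $\Tt(V_0[-1],V')=0$.
\end{proof}

\begin{thm}\label{recognition}
Assume that $\Tt$ is algebraic. Let $\Lambda$ be $\tau_2$-finite of global dimension~$\leq2$, and let $f\colon\Uu_\Lambda\to\Vv$ be an equivalence with $f(\SSS U)\simeq\SSS(fU)$ for each object $U$. Then there is a triangle equivalence $F\colon\Dd^b(\Lambda)\to\Tt$ with $FU\simeq fU$ for all $U\in\Uu_\Lambda$, naturally for $U\in\add\Lambda$.
\end{thm}

\begin{proof}
Like $\Uu_\Lambda$, the category $\Vv$ is locally finite. Lemma~\ref{ext}, applied to $\Uu_\Lambda\subset\Dd^b(\Lambda)$ and to $\Vv\subset\Tt$, shows that $f$ takes slices to slices. So $\Pp=\add f\Lambda$ is a slice by Example~\ref{lambdaslice}, and it is tilting by Theorem~\ref{slicetilting}. Theorem~\ref{keller} now provides a triangle equivalence
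\[ F\colon\Dd^b(\Lambda)\simeq\Kk^b(\add\Lambda)\xrightarrow{\ f\ }\Kk^b(\Pp)\simeq\Tt \]
which is isomorphic to $f$ on $\add\Lambda$. Any triangle equivalence commutes with $\SSS$, so $F(\SSS^pP)\simeq\SSS^p(fP)\simeq f(\SSS^pP)$ for $P\in\add\Lambda$ and $p\in\ZZ$.
\end{proof}

\begin{rem}
If $f\SSS\simeq\SSS f$ as functors, which is the hypothesis of \cite{AO}, then the last line of the proof shows that $F$ and $f$ are naturally isomorphic on each $\add\SSS^p\Lambda$. In \cite[Theorem~3.5]{AO} the agreement of $F$ with $f$ is displayed as a commutative square. It is established there by this same argument, and has to be read in this sense: a natural isomorphism on all of $\Uu_\Lambda$ need not exist for any $F$.
\end{rem}

\begin{exa}
Let $\Lambda$ be given by $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4\xrightarrow{d}5$ with $ba=0=dc$. By \cite[Section~6]{Ke11}, $\widetilde\Lambda$ is the Jacobian algebra obtained by adding arrows $x\colon3\to1$ and $y\colon5\to3$ of degree $1$, with potential $xba+ydc$. It is finite dimensional, and $\Uu_\Lambda$ is its $\ZZ$-covering. Multiplying $y$ by a scalar $\lambda\neq0,1$ defines an autoequivalence $f$ of $\Uu_\Lambda$ which commutes with $\SSS$ and is the identity on $\add\Lambda$. An isomorphism $f\simeq\mathrm{id}$ would consist of one scalar for each indecomposable. These scalars would all be equal, since the covering quiver stays connected without the lifts of $y$, and this would force $\lambda=1$. So $f\not\simeq\mathrm{id}$.

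On the other hand, as the quiver of $\Lambda$ is acyclic, every triangle autoequivalence $F$ of $\Dd^b(\Lambda)$ is given by a two-sided tilting complex \cite[Theorem~1.1]{Ch}. If $F\simeq\mathrm{id}$ on $\add\Lambda$, this complex is isomorphic to the bimodule $\Lambda$, and $F\simeq\mathrm{id}$. Hence no $F$ restricts to a functor isomorphic to $f$.
\end{exa}

\section{Application to graded derived equivalence}\label{graded}

\subsection{Graded version of the recognition theorem}

Let $\Lambda$ be a $\ZZ$-graded $\tau_2$-finite algebra of global dimension~$\leq2$, with degree shift $\langle1\rangle$. Put $\Pp=\add\{\Lambda\langle q\rangle\mid q\in\ZZ\}$. The category $\Dd=\Dd^b(\gr\Lambda)\simeq\Kk^b(\Pp)$ has the Serre functor $-\otimes_\Lambda^{\mathbf L}D\Lambda$. We set $\Ugr_\Lambda=\add\{\SSS^p\Pp\mid p\in\ZZ\}$.

\begin{lem}\label{gradedct}
The subcategory $\Ugr_\Lambda\subset\Dd$ is cluster-tilting and locally finite, and $\Pp$ is a slice of it.
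\end{lem}

\begin{proof}
The functor $X\mapsto\overline X$ forgetting the grading commutes with $\SSS$, and
\[ \Hom_{\Dd^b(\Lambda)}(\overline X,\overline Y)=\bigoplus_{q\in\ZZ}\Dd(X,Y\langle q\rangle). \]
So (S1), (S2) and $\Dd(\Ugr_\Lambda,\Ugr_\Lambda[1])=0$ follow from the ungraded case. So does the fact that any $X$ receives non-zero maps from only finitely many $\SSS^p\Lambda\langle q\rangle$. By Serre duality it also maps non-trivially to only finitely many of them. Thus $\Ugr_\Lambda$ is locally finite and functorially finite.

Suppose that $\Dd(\Ugr_\Lambda,X[1])=0$, which by \eqref{serre} is equivalent to $\Dd(X,\Ugr_\Lambda[1])=0$. Then $\overline X\in\Uu_\Lambda$, so $\mathrm{id}_{\overline X}$ factors through $\overline U$ for some $U\in\Ugr_\Lambda$. The degree $0$ part of this factorization exhibits $X$ as a summand of a finite sum of shifts $U\langle q\rangle$.
\end{proof}

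\begin{thm}[{compare \cite[Theorem~8.4]{AO}}]\label{gradedrec}
Theorem~\ref{recognition} remains true with $\Dd^b(\gr\Lambda)$, $\Ugr_\Lambda$ and $\Pp$ in place of $\Dd^b(\Lambda)$, $\Uu_\Lambda$ and $\add\Lambda$.
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{recognition}, use Lemma~\ref{gradedct} instead of Theorem~\ref{canonical} and Example~\ref{lambdaslice}.
\end{proof}

\subsection{Compatible gradings}

Let $\Lambda_1$ and $\Lambda_2$ be $\tau_2$-finite of global dimension~$\leq2$. Let $J$ be the Jacobian algebra of a reduced quiver with potential $(Q,W)$ in the sense of \cite{DWZ}. Let $d_1,d_2$ be two $\ZZ$-gradings of $Q$, for each of which $W$ is homogeneous of degree $1$.

\begin{cor}[{\cite[Theorem~1.3]{AO}}]\label{gradedder}
Assume that $(J,d_i)\simeq\widetilde\Lambda_i$ as graded algebras for $i=1,2$. Identify $\Lambda_i$ with the part of $J$ where $d_i=0$, and grade it by the other degree. Then $\Dd^b(\gr\Lambda_1)$ and $\Dd^b(\gr\Lambda_2)$ are triangle equivalent.
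\end{cor}

\begin{proof}
Put $\Lambda=\Lambda_1$. Following \cite[Section~8.1]{AO}, give $\widetilde\Lambda$ the bigrading
\[ \widetilde\Lambda^{p,q}=\Dd(\Lambda,\SSS^{-p}\Lambda\langle q-p\rangle). \]
We first check that $J\simeq\widetilde\Lambda$ as bigraded algebras. By \cite[Proposition~4.7]{Am09}, $\widetilde\Lambda$ is the tensor algebra over $\Lambda$ of its part with $p=1$, which is $E=\Ext^2_\Lambda(D\Lambda,\Lambda)\simeq\Ext^2_{\Lambda^e}(\Lambda,\Lambda^e)$. By hypothesis, then, $J$ is the tensor algebra of its part $J_1$ with $d_1=1$. So it suffices to compare the graded bimodules $E$ and $J_1$.

Since $J$ is generated in $d_1$-degrees $0$ and $1$ and $W$ is reduced, $d_1$ takes only these values on arrows. Hence, up to cyclic equivalence, $W=\sum_a a\,r_a$, where $a$ runs through the arrows with $d_1(a)=1$. The algebra $\Lambda$ is presented by the remaining arrows $b$ and the relations $r_a$. This presentation gives the start $P_2\to P_1\to P_0$ of a graded projective bimodule resolution of $\Lambda$, with generators indexed by the $r_a$, the $b$ and the vertices. Apply $(-)^\vee=\Hom_{\Lambda^e}(-,\Lambda^e)$ and identify $r_a^\vee$ with $a$. The map $P_1^\vee\to P_2^\vee$ then sends $b^\vee$ to $\partial_bW$, so its cokernel is $J_1$. This cokernel contains $E$, and $\dim E=\dim J_1$ by hypothesis, so $E=J_1$. The generator $r_a^\vee$ has degree $-d_2(r_a)=d_2(a)-1$, and therefore lies in $\widetilde\Lambda^{1,d_2(a)}$, as required.

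Consequently $\Ugr_{\Lambda_1}$ is equivalent to the category of finitely generated projective bigraded $J$-modules, with $\SSS^{-1}$ acting on objects as the shift by $(1,1)$. This description is symmetric in $d_1$ and $d_2$. We obtain an equivalence $\Ugr_{\Lambda_1}\simeq\Ugr_{\Lambda_2}$ commuting with $\SSS$ on objects, and conclude by Lemma~\ref{gradedct} and Theorem~\ref{gradedrec}.
\end{proof}

\begin{rem}
In \cite[Theorem~8.7]{AO}, Corollary~\ref{gradedder} is extended to quivers with potential related by mutations, and the equivalence is shown to descend to cluster categories. Theorem~\ref{gradedrec} supplies the recognition step there; we have not reproved the additional arguments on graded mutation and orbit categories. Over $\mathbb C$, a recent preprint of Pan \cite{Pa} obtains graded derived equivalences for all cluster equivalent algebras by dg methods.
\end{rem}

\end{document}
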